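\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\y}{{\bf y}_n}
\newcommand{\htheta}{\hat{\theta}}
\newcommand{\heta}{\hat{\eta}}

\begin{document}

\title{\textbf{Shrinkage Rates for Non-Local Priors without Posterior Modes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Non-local priors allow Bayesian model averaging (BMA) to remove spurious parameters quickly while barely affecting the others. A theorem of Rossell and Telesca states that BMA estimates of spurious parameters vanish at rate $n^{-2}$ under the product moment prior, and quasi-exponentially under the product inverse and exponential moment priors. The remaining estimates lie within order $n^{-1}$ of the oracle MLE. The original proof locates the modes of a multimodal posterior and expands around each of them. We give a short proof that needs only a Gaussian envelope for the likelihood, one inequality for the prior and a reflection. It yields a single bound, valid for every prior on the model space, whose one-parameter case covers orthogonal linear models of growing dimension. Read literally, the original statement fails in four respects. We give a counterexample for each and prove the corrected statement.

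\vspace{.2in}
\noindent\textsc{Keywords}: Bayes Factors, Bayesian Model Averaging, Non-Local Priors, Oracle Property, Shrinkage

\section{Introduction}

An estimator meant for sparse problems should shrink irrelevant parameters strongly and relevant ones very little. Bayesian model averaging (BMA) does both when it is combined with non-local priors (NLPs), whose densities vanish where a model reduces to one of its sub-models.

Let the data $\y$ have log-likelihood $L_n(\eta)$, where $\eta=(\theta,\phi)$, $\theta\in\mathbb{R}^p$, and $\phi>0$ is a dispersion parameter that may be known. Other nuisance parameters shared by all models can be carried along with $\phi$. Each of the models $M_1,\ldots,M_K$ sets some entries of $\theta$ to zero, and $M_K$ is the full model. We write $j\in M_k$ if $\theta_j$ is free under $M_k$, and $|k|$ for the number of free parameters. The prior density under $M_k$ is $\pi_k(\eta)=\pi(\phi\mid M_k)\prod_{j\in M_k}\pi(\theta_j\mid\phi)$, where $\pi(\theta_j\mid\phi)$ is one of
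\begin{equation}
\frac{\theta_j^2}{\tau\phi}N(\theta_j;0,\tau\phi),\qquad
\frac{\sqrt{\tau\phi}}{\sqrt{\pi}\,\theta_j^2}\,e^{-\tau\phi/\theta_j^2},\qquad
e^{\sqrt2-\tau\phi/\theta_j^2}N(\theta_j;0,\tau\phi)
\label{eq:priors}
\end{equation}
and $\tau>0$ is fixed. These are the pMOM, piMOM and peMOM priors \citep{JR10,JR12,RTJ13}. The BMA estimate is
\[
E(\theta\mid\y)=\sum_{k=1}^K E(\theta\mid M_k,\y)\,P(M_k\mid\y).
\]
Let $\eta^*=(\theta^*,\phi^*)$ be the true value and $M_t$ the model whose free coefficients are the non-zero entries of $\theta^*$. The oracle MLE $\heta=(\htheta_t,\hat\phi_t)$ maximizes $L_n$ over $M_t$, so that $\htheta_{ti}=0$ when $\theta_i^*=0$. We denote by $\mathrm{BF}_{kt}$ the Bayes factor of $M_k$ against $M_t$. We assume that $P(M_t)>0$, that every $\pi(\phi\mid M_k)$ is bounded, and that $\pi(\phi\mid M_t)$ is continuous and positive at $\phi^*$.

\citet{JR10} obtained Bayes factor rates for moment and inverse moment priors. The main theorem of \citet[Proposition 4]{RT14}, hereafter RT, gives the corresponding rates for $E(\theta\mid\y)$; our references to RT are to the arXiv version. Their proof finds the order of each of the posterior modes, one per orthant, and bounds the second and third derivatives of the log-posterior there. It then applies the Laplace expansions of \citet{KTK90} at every mode, once for posterior means and once for integrated likelihoods. Later work has studied Bayes factors through Laplace approximations for concave log-likelihoods \citep{RR23} and through tail bounds in Gaussian regression \citep{R22}. \citet{MOK26} give analogues of RT's rates for variable fusion. Closer to our approach, \citet{KVC26} bound the iMOM Bayes factor for one Gaussian coefficient directly, by splitting the integral.

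Our contribution is a proof in which no posterior mode appears and no integral is approximated. The tools are classical. Gaussian envelopes are standard in proofs of posterior normality \citep{W69,BY69}, and the cancellation of odd terms is familiar from Laplace's method. Comparing the BMA mean with the oracle one model at a time appears in \citet{JL15}, and the factorization of the posterior in orthogonal designs is well known (see RT and \citealp{PR16}). What we add is that these tools suffice once each posterior mean is multiplied by its model's weight \emph{before} it is bounded. Section~\ref{sec:rates} states the result, and Section~\ref{sec:examples} shows why it has to differ in places from RT's wording. The whole argument rests on Lemma~\ref{lem:main} in the Appendix.

\section{Shrinkage rates for BMA estimates}
\label{sec:rates}

A single Normal mean already shows the mechanism. Suppose that $\bar y\sim N(\theta,1/n)$, that $\theta^*=0$, and that the null model has prior probability $1/2$. Put $z=\sqrt n\,\bar y$. The pMOM density is at most $C\theta^2$, so the substitution $\theta=u/\sqrt n$ gives
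\[
|E(\theta\mid\y)|\le\int|\theta|\,e^{n\bar y\theta-n\theta^2/2}\pi(\theta)\,d\theta
\le \frac{C}{n^2}\int|u|^3e^{zu-u^2/2}\,du=O_p(n^{-2}).
\]
The posterior under the alternative is bimodal, but this plays no part.

The general case uses three properties of the likelihood of the full model. Here $|\cdot|$ is the Euclidean norm, and ``w.h.p.'' means with probability tending to one.
\begin{itemize}
\item[(W1)] For each $\epsilon>0$ there is $\kappa>0$ such that $\sup_{|\eta-\eta^*|\ge\epsilon}\{L_n(\eta)-L_n(\eta^*)\}\le-\kappa n$ w.h.p.
\item[(W2)] $\nabla L_n(\eta^*)=O_p(\sqrt n)$. There are constants $0<a\le b$ and a neighborhood of $\eta^*$ on which, w.h.p., all eigenvalues of $-\nabla^2L_n$ lie in $[an,bn]$.
\item[(W3)] For each $\epsilon>0$ and each $k$ there is $\kappa>0$ such that
\[
\int_{|\eta-\eta^*|\ge\epsilon}|\theta|\,e^{L_n(\eta)-L_n(\eta^*)}\pi_k(\eta)\,d\eta=O_p(e^{-\kappa n}).
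\]
\end{itemize}
RT assume the conditions of \citet{W69}. These imply (W1) and (W2), and they imply (W3) as soon as the posterior means under study exist w.h.p.\ (Appendix~\ref{app:walker}). For the $n^{-1}$ rate, and only there, we also use a smoothness condition.
\begin{itemize}
\item[(S)] On a neighborhood of $\eta^*$ in $M_t$, the density $\pi(\phi\mid M_t)$ is Lipschitz and $n^{-1}\nabla^2L_n$ is Lipschitz with an $O_p(1)$ constant.
\end{itemize}
For a constant $c>0$, define
\[
\beta_n=\begin{cases}n^{-3/2}&\text{(pMOM)},\\ e^{-c\sqrt n}&\text{(piMOM, peMOM)},\end{cases}
\qquad
r_k=\begin{cases}\beta_n^{|k|-|t|}&\text{if }M_t\subset M_k,\\ e^{-cn}&\text{if }M_t\not\subset M_k.\end{cases}
\]
Thus $n^{-1/2}\beta_n$ equals $n^{-2}$ for the pMOM prior and is at most $e^{-c\sqrt n}$ for the other two.

The model prior may depend on $n$. Let $\pi_{|t|+1}$ be the largest $P(M_k)$ among models that add one parameter to $M_t$. Our general bound takes a simple form under the following conditions, both of which hold for every fixed positive model prior.
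\begin{itemize}
\item[(P1)] $P(M_k)/P(M_t)$ is at most $e^{o(n)}$ if $M_t\not\subset M_k$, and is $O(n^{|k|-|t|})$ if $M_t\subset M_k$.
\item[(P2)] $P(M_k)/\pi_{|t|+1}$ is at most $e^{o(n)}$ if $M_t\not\subset M_k$. If $M_t\subsetneq M_k$, it is $O(n^{3(|k|-|t|-1)/2})$ for pMOM and at most $e^{o(\sqrt n)}$ for piMOM and peMOM.
\end{itemize}

To let $p$ grow, we consider the linear model $\y\sim N(X\theta,\phi I)$ with $\phi$ known and $X'X$ diagonal with entries in $[an,bn]$. The actual data need only have mean $X\theta^*$ and a covariance matrix with bounded eigenvalues. Let $\delta_j=\mathrm{I}(\theta_j\ne0)$, and let $B_j$ be the Bayes factor for $\delta_j=1$ in the regression on the $j$th column alone. For $0<P(\delta_i=1)<1$, the prior odds and the \emph{leave-one-out odds} of variable $i$ are
\begin{equation}
\rho_i=\frac{P(\delta_i=1)}{P(\delta_i=0)},\qquad
R_i=\frac{\sum_{\delta:\,\delta_i=1}P(\delta)\prod_{j\ne i}B_j^{\delta_j}}{\sum_{\delta:\,\delta_i=0}P(\delta)\prod_{j\ne i}B_j^{\delta_j}}.
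\label{eq:loo}
\end{equation}
That is, $R_i$ gives the odds of $\delta_i=1$ after seeing the least squares estimates of all other coefficients.

\begin{prop}
\label{prop:main}
Under any of the priors in (\ref{eq:priors}), the following hold for all small enough $c>0$.
\begin{enumerate}[(i)]
\item Let $p$ be fixed and assume (W1)--(W2). Then $\mathrm{BF}_{kt}=O_p(r_k)$ for every $k$.

\item Assume also (W3) and, if $\theta_i^*\ne0$, (S). For every model prior,
\begin{equation}
|E(\theta_i\mid\y)-\htheta_{ti}|\le O_p(n^{-1})\,\mathrm{I}(\theta_i^*\ne0)+O_p(n^{-1/2})\sum_{k\ne t}\frac{P(M_k)}{P(M_t)}\,r_k,
\label{eq:master}
\end{equation}
where the $O_p$ terms do not depend on the model prior. In particular,
\begin{align*}
E(\theta_i\mid\y)&=\htheta_{ti}+O_p(n^{-1})&&\text{if $\theta_i^*\ne0$ and (P1) holds,}\\
E(\theta_i\mid\y)&=O_p(n^{-1/2}\beta_n)\,\frac{\pi_{|t|+1}}{P(M_t)}&&\text{if $\theta_i^*=0$ and (P2) holds.}
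\end{align*}

\item In the linear model above, let $\theta_i^*$ be fixed, while $p$ and the other coefficients may vary with $n$. For every prior on $\delta$,
\begin{equation}
E(\theta_i\mid\y,\phi)=\begin{cases}\htheta_{ti}+O_p(n^{-1})+O_p(e^{-cn})/R_i&\text{if }\theta_i^*\ne0,\\ O_p(n^{-1/2}\beta_n)\,R_i&\text{if }\theta_i^*=0.\end{cases}
\label{eq:ortho}
\end{equation}
These expressions reduce to $\htheta_{ti}+O_p(n^{-1})$ and $O_p(n^{-1/2}\beta_n)\rho_i$, respectively, in each of the following cases.
\begin{enumerate}[(a)]
\item The $\delta_j$ are independent a priori and, if $\theta_i^*\ne0$, $\rho_i\ge e^{-o(n)}$.
\item Given $\omega\sim G$ the $\delta_j$ are independent Bernoulli$(\omega)$, where $G$ is fixed and $G((0,1))>0$. Further, $p=o(n)$ and, if $\theta_i^*=0$, at least $\gamma p$ entries of $\theta^*$ are zero for a fixed $\gamma>0$.
\end{enumerate}
\end{enumerate}
\end{prop}

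Parts (i)--(iii) correspond to the three parts of RT's Proposition 4. They depart from its wording in four places, at each of which the literal statement is false.
\begin{enumerate}
\item RT write $e^{-n}$ and $e^{-\sqrt n}$. The exponents need a constant, as they have in RT's own proof (Example~\ref{ex:const}).
\item RT's hypothesis $P(M_k)/P(M_t)=o(n^{|k|-|t|})$ implies (P1), so it suffices for non-zero coefficients. It does not yield the factor $\pi_{|t|+1}/P(M_t)$ for spurious ones (Example~\ref{ex:prior}).
\item RT state (iii) with $\rho_i$ for all exchangeable priors. Their proof treats these as Bernoulli mixtures, but averages over the prior of $\omega$ rather than its posterior. In general $\rho_i$ must be replaced by $R_i$ (Example~\ref{ex:exch}), and the extra conditions in (a) and (b) are there to compare the two.
\item Walker's conditions alone do not give the $n^{-1}$ rate (Example~\ref{ex:smooth}). Condition (S) is weaker than the Laplace regularity invoked in RT's proof, which asks for six derivatives of $L_n$ and four of the prior.
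\end{enumerate}

\section{Examples}
\label{sec:examples}

Examples~\ref{ex:const}--\ref{ex:exch} use the Gaussian linear model with $\phi=1$ and $X'X=nI$. For fixed $p$ its likelihood is that of $n$ independent $N(\theta,I)$ vectors, so Walker's conditions hold. Let $\htheta_j$ be the least squares estimate, $v=\tau/(1+n\tau)$ and $z_j=n\sqrt v\,\htheta_j$. Under the pMOM prior, Normal moments give
\[
B_j=\frac{(1+z_j^2)\,e^{z_j^2/2}}{(1+n\tau)^{3/2}},\qquad
E(\theta_j\mid\delta_j=1,\y)=\sqrt v\,z_j\,\frac{z_j^2+3}{z_j^2+1}.
\]
The posterior odds of $\delta_i=1$ are $R_iB_i$. If $\theta_i^*=0$ then $z_i$ is asymptotically $N(0,1)$, and therefore
\begin{equation}
|E(\theta_i\mid\y)|\asymp_p n^{-1/2}\min\{1,n^{-3/2}R_i\},
\label{eq:sharp}
\end{equation}
where $\asymp_p$ means that the ratio and its reciprocal are both $O_p(1)$. So the pMOM bound in (\ref{eq:ortho}) is attained whenever $R_i\le n^{3/2}$.

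\begin{example}[Constants in the exponents]
\label{ex:const}
Let $p=1$. If $0<|\theta^*|<\sqrt2$, the Bayes factor of the null model is at least $e^{-n\htheta_1^2/2}$, which is not $O_p(e^{-n})$. If $\theta^*=0$, take the piMOM or peMOM prior and restrict the integral defining $B_1$ to the interval of length $n^{-1/2}$ that starts at $(2\tau/n)^{1/4}$. On it, $n\theta^2/2+\tau/\theta^2\le\sqrt{2\tau n}+O(n^{1/4})$ and $n\htheta_1\theta=O_p(n^{1/4})$. Hence $\log B_1\ge-\sqrt{2\tau n}-O_p(n^{1/4})$, in agreement with the sharp constant noted by \citet{KVC26}. So $B_1$ is not $O_p(e^{-\sqrt n})$ when $\tau<1/2$, which includes RT's default values.
\end{example}

\begin{example}[Model priors that depend on $n$]
\label{ex:prior}
Take the pMOM prior, $p=2$ and $\theta^*=0$. Give the full model prior weight $h_n$ and each of the other three models weight $1$, so that $\pi_{|t|+1}/P(M_t)=1$. Then $R_1=(1+h_nB_2)/(1+B_2)\asymp_p1+h_nn^{-3/2}$. By (\ref{eq:sharp}), $E(\theta_1\mid\y)=O_p(n^{-2})$ if and only if $h_n=O(n^{3/2})$, which is exactly (P2). The choice $h_n=n^{7/4}$ satisfies RT's hypothesis and gives the rate $n^{-7/4}$.
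\end{example}

\begin{example}[Exchangeable priors]
\label{ex:exch}
Take the pMOM prior, $p=\lfloor\sqrt n\rfloor$ and $\theta_1^*=0$. First let $G$ be uniform, so that $\rho_1=1$, and let $\theta_j^*=1$ for all $j\ge2$. The prior odds of including a variable, given that $s$ others are included, are $(s+1)/(p-s)\in[1/p,p]$. Moreover, $R_1$ is the posterior mean of these odds given $\delta_1=0$. W.h.p.\ $B_j\ge n^2$ for all $j\ge2$, and then the conditional probability that one of these variables is excluded is at most $p^2/n^2$. Hence $R_1/p\to1$ in probability, and $|E(\theta_1\mid\y)|\asymp_p pn^{-2}\rho_1$.

A sparse truth does not help if $G$ depends on $n$. Let $\omega=1/2$ with probability $1/p$ and $\omega=0$ otherwise, and let $\theta_2^*=1$ be the only non-zero coefficient. The posterior odds of $\omega=1/2$ given $\htheta_2,\ldots,\htheta_p$ are at least $2^{-p}B_2/p$, which diverges. So $R_1\to1$ in probability while $\rho_1\sim1/(2p)$, and again a factor of $p$ is lost.
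\end{example}

\begin{example}[Smoothness]
\label{ex:smooth}
Let $p=1$, $\phi=1$ and $\theta^*=1$, with equal model probabilities. The pairs $(x_j,y_j)$ are i.i.d., with $P(x_j>x)=x^{-5/2}$ for $x\ge1$. Given $x_j$, the response $y_j$ follows the exponential family generated by the sum of a standard Normal and an independent Bernoulli$(1/2)$ variable, with natural parameter $\xi_j=2+(\theta-1)x_j$. Walker's conditions hold, yet $n\{E(\theta\mid\y)-\htheta_t\}\to\infty$ in probability under all three priors (Appendix~\ref{app:smooth}).
\end{example}

\section{Discussion}

The multimodality of NLP posteriors matters for computation, but it can be ignored when bounding shrinkage rates. Non-locality enters our proof only through inequality (\ref{eq:key}), so other priors are handled by recomputing $\beta_n$ there. A bounded local prior gives $\beta_n=n^{-1/2}$, and a moment prior proportional to $\theta_j^{2m}$ near zero gives $\beta_n=n^{-m-1/2}$. Spurious coefficients then shrink at rates $n^{-1}$ and $n^{-m-1}$. The proof also shows that in an orthogonal design the model prior affects $\theta_i$ only through $R_i$. We have not optimized $c$, and, like RT's theorem, ours does not cover correlated designs of growing dimension.

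\appendix
\section{Proofs and Miscellanea}

\subsection{Three integral bounds}

In this subsection $p$ is fixed and (W1)--(W2) hold. Inequalities hold w.h.p., and $C$ is a constant that may change from line to line.

Choose $\epsilon>0$ so that, on the ball $|\eta-\eta^*|\le2\epsilon$, the bounds in (W2) hold and the quantities $\phi$, $\pi(\phi\mid M_t)$ and $|\theta_j|$, $j\in M_t$, are bounded away from zero. When (S) is assumed, we take it to hold on this ball too. By (W1), $\heta$ exists and is consistent. Taylor's theorem gives
\[
0\le L_n(\heta)-L_n(\eta^*)\le|\nabla L_n(\eta^*)|\,|\heta-\eta^*|-\tfrac12an|\heta-\eta^*|^2,
\]
so $\heta-\eta^*=O_p(n^{-1/2})$. By (W2), the full gradient then satisfies $Z=n^{-1/2}|\nabla L_n(\heta)|=O_p(1)$.

Write $\eta=\heta+u/\sqrt n$, $\ell(u)=L_n(\eta)-L_n(\heta)$ and $D=\{u:|u|\le\epsilon\sqrt n\}$. Taylor's theorem and $Z|u|\le Z^2/a+a|u|^2/4$ give the envelope
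\begin{equation}
-Z|u|-\tfrac12b|u|^2\le\ell(u)\le Z^2/a-\tfrac14a|u|^2\qquad(u\in D).
\label{eq:envelope}
\end{equation}
For a function $g$ of $u$, define
\[
J_k(g)=n^{|t|/2}\int g(u)\,e^{\ell(u)}\pi_k(\eta)\,d\eta,
\]
where the integral runs over $M_k$. If $|k|=0$, it is evaluation at the only point of $M_k$.

\begin{lemma}
\label{lem:main}
Let $u_i=\sqrt n(\theta_i-\htheta_{ti})$. For all small enough $c>0$:
\begin{enumerate}[(i)]
\item $1/J_t(1)=O_p(1)$.
\item $J_k(1)=O_p(r_k)$ and, under (W3), $J_k(|u_i|)=O_p(r_k)$.
\item Under (W3) and (S), $J_t(u_i)=O_p(n^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $D$ we have $|\eta-\eta^*|\ge\epsilon/2$. Also $L_n(\heta)\ge L_n(\eta^*)$ and $|u_i|\le\sqrt n(|\theta|+C)$. So the complement of $D$ contributes $O_p(e^{-cn})$ to $J_k(1)$ by (W1), and to $J_k(|u_i|)$ by (W1) and (W3). If $M_t\not\subset M_k$ then $M_k$ does not meet $D$, and (ii) follows. If $M_t\subset M_k$, this contribution is negligible, and that of $D$ is
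\[
\int_Dg(u)\,w_k(u)\,du,\qquad w_k(u)=n^{-(|k|-|t|)/2}\,e^{\ell(u)}\,\pi_k(\eta),
\]
where we integrate over the coordinates free in $M_k$.

For (i), note that $\pi_t$ is bounded away from zero on $D$. Integrating the lower bound in (\ref{eq:envelope}) over $|u|\le1$ gives $J_t(1)\ge e^{-Z}/C$.

For (ii), a spurious coordinate $j\in M_k\setminus M_t$ has $\theta_j=u_j/\sqrt n$, and on $D$
\begin{equation}
n^{-1/2}\,\pi(\theta_j\mid\phi)\le C\beta_n\,e^{au_j^2/8}.
\label{eq:key}
\end{equation}
Indeed, for the pMOM prior the left side is at most $Cn^{-3/2}u_j^2$. For the other two priors, $\pi(\theta_j\mid\phi)\le Ce^{-\lambda/\theta_j^2}$ for some $\lambda>0$, and $\lambda n/u_j^2+au_j^2/8\ge\sqrt{a\lambda n/2}$ by the inequality of arithmetic and geometric means. The remaining factors of $\pi_k$ are bounded on $D$. Multiplying (\ref{eq:key}) over the spurious coordinates and using (\ref{eq:envelope}), we obtain
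\begin{equation}
w_k(u)\le Ce^{Z^2/a}\,r_k\,e^{-a|u|^2/8}.
\label{eq:dom}
\end{equation}
Integrating against $1$ and $|u_i|$ proves (ii).

For (iii), the gradient of $\ell$ along $M_t$ vanishes at $u=0$. By (S), on $D\cap M_t$ the function $\ell$ differs from a quadratic form by at most $O_p(n^{-1/2})|u|^3$, and $\log\pi_t$ is Lipschitz in $\eta$. A quadratic form is even, so
\[
|\log w_t(u)-\log w_t(-u)|\le O_p(n^{-1/2})(|u|+|u|^3).
\]
Now pair $u$ with $-u$, and use $|x-x'|\le\max\{x,x'\}\,|\log x-\log x'|$ together with (\ref{eq:dom}):
\[
\Big|\int_Du_iw_t(u)\,du\Big|=\frac12\Big|\int_Du_i\{w_t(u)-w_t(-u)\}\,du\Big|
\le O_p(n^{-1/2})\int(|u|^2+|u|^4)\,e^{-a|u|^2/8}\,du.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}, Parts (i) and (ii)}

Since $\mathrm{BF}_{kt}=J_k(1)/J_t(1)$, Part (i) follows from Lemma~\ref{lem:main}(i)--(ii). For Part (ii), Bayes' theorem gives
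\begin{equation}
\sqrt n\,|E(\theta_i\mid\y)-\htheta_{ti}|
=\frac{|\sum_kP(M_k)J_k(u_i)|}{\sum_kP(M_k)J_k(1)}
\le\sum_k\frac{P(M_k)}{P(M_t)}\,\frac{|J_k(u_i)|}{J_t(1)}.
\label{eq:pathwise}
\end{equation}
The term $k=t$ is zero if $\theta_i^*=0$, and is $O_p(n^{-1/2})$ otherwise by Lemma~\ref{lem:main}(iii). Bounding the other terms by Lemma~\ref{lem:main}(ii) proves (\ref{eq:master}). For $k\ne t$, (P1) gives $r_kP(M_k)/P(M_t)=O(n^{-1/2})$ and (P2) gives $r_kP(M_k)=O(\beta_n\pi_{|t|+1})$. These yield the two special cases. \qed

\medskip
The $J_k$ do not involve the model prior. Hence (\ref{eq:pathwise}) and (\ref{eq:master}) remain true when the weights $P(M_k)$ depend on the data.

\subsection{Proof of Proposition~\ref{prop:main}, Part (iii)}

Let $s_j$ be the diagonal entries of $X'X$ and $\htheta_j$ the least squares estimates, so that $\htheta_{tj}=\htheta_j$ for $j\in M_t$. The likelihood is proportional to $\prod_j\exp\{-s_j(\theta_j-\htheta_j)^2/(2\phi)\}$. Integrating out the other coefficients shows that the posterior of $\theta_i$ is that of the one-parameter problem with log-likelihood $-s_i(\theta_i-\htheta_i)^2/(2\phi)$ and prior odds $R_i$.

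In that problem $\htheta_i$ has mean $\theta_i^*$ and variance at most $C/n$, and the Hessian is constant, so (W2) and (S) hold. If $|\htheta_i-\theta_i^*|\le\epsilon/4$ and $|\theta_i-\theta_i^*|\ge\epsilon$, the log-likelihood ratio against $\theta_i^*$ is at most $-an(\theta_i-\theta_i^*)^2/(4\phi)$. This gives (W1), and also (W3) because the densities in (\ref{eq:priors}) are bounded. Thus (\ref{eq:ortho}) is the case $p=1$ of (\ref{eq:master}). In case (a) we have $R_i=\rho_i$, and we are done.

In case (b), $\rho_i$ is a positive constant and
\[
R_i=\frac{\int\omega\Lambda(\omega)\,dG(\omega)}{\int(1-\omega)\Lambda(\omega)\,dG(\omega)},\qquad
\Lambda(\omega)=\prod_{j\ne i}\frac{1-\omega+\omega B_j}{\max\{1,B_j\}}.
\]
Choose $\nu\in(0,1/2)$ with $q=G([\nu,1-\nu])>0$. Each factor of $\Lambda$ is at most $1$, and is at least $\nu$ on $[\nu,1-\nu]$. So both integrals lie in $[q\nu^p,1]$. Hence $1/R_i\le e^{o(n)}$, which settles the case $\theta_i^*\ne0$.

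If $\theta_i^*=0$, define $\zeta\in(0,1/2)$ by $(2\zeta)^{\gamma/2}=\nu$. Part (i) applies to the one-parameter problems along any sequence of indices $j$ with $\theta_j^*=0$. Therefore $P(B_j>\zeta)\to0$ uniformly over such $j$, and by Markov's inequality w.h.p.\ at least $\gamma p/2$ of the $B_j$ are at most $\zeta$. On that event $\Lambda(\omega)\le(2\zeta)^{\gamma p/2-1}=\nu^p/(2\zeta)$ for $\omega\ge1-\zeta$. For $\omega<1-\zeta$ we have $\omega\le(1-\omega)/\zeta$. Splitting the numerator at $1-\zeta$ gives $R_i\le1/\zeta+1/(2\zeta q)$, so $R_i=O_p(\rho_i)$. \qed

\subsection{Walker's conditions imply (W1)--(W3)}
\label{app:walker}

We recall the standard argument \citep{Wald49,W69}. Walker's conditions concern i.i.d.\ data from an identifiable family $f(y\mid\eta)$ with common support and a closed parameter space, of which $\eta^*$ is an interior point. They require the following.
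\begin{itemize}
\item The oscillation of $\log f$ on a ball around any point, and that of $\nabla^2\log f$ on a ball around $\eta^*$, have envelopes whose means tend to zero with the radius.
\item Outside a large ball, $\log\{f(y\mid\eta)/f(y\mid\eta^*)\}$ has an envelope with negative mean.
\item At $\eta^*$ the score has mean zero, and its covariance is finite, positive definite and equal to $-E\,\nabla^2\log f$.
\end{itemize}
By Jensen's inequality and the first condition, each $\eta\ne\eta^*$ has a neighborhood on which the log-likelihood ratio has an envelope with negative mean. Finitely many of these, together with the exterior of a large ball, cover $\{|\eta-\eta^*|\ge\epsilon\}$. The law of large numbers then gives (W1). Chebyshev's inequality for the score, and the law of large numbers for the Hessian and its envelope, give (W2).

Suppose that the posterior means exist w.h.p. For a large fixed $m$, the variable
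\[
T=\int|\theta|\,e^{L_m(\eta)-L_m(\eta^*)}\pi_k(\eta)\,d\eta
\]
is then finite with probability as close to one as we wish. Apply (W1) to observations $m+1,\ldots,n$. The integral in (W3) is w.h.p.\ at most $Te^{-\kappa(n-m)}$, where $\kappa$ does not depend on $m$. This proves (W3).

\subsection{Details for Example~\ref{ex:smooth}}
\label{app:smooth}

The cumulant function $\psi(\xi)=\xi^2/2+\log\{(1+e^\xi)/2\}$ satisfies $1\le\psi''\le5/4$, and $\psi'''\le-c_0<0$ on $[1,3]$. The second derivative of the log-density in $\theta$ is thus continuous and lies in $[-5x_j^2/4,-x_j^2]$. Since $x_j\ge1$ and $Ex_j^2<\infty$, Walker's conditions hold and the posterior means exist. By the identity in (\ref{eq:pathwise}), taken without absolute values, and Lemma~\ref{lem:main}(ii), it suffices to show that $\sqrt n\,J_t(u)\to\infty$ in probability.

Since $\max_jx_j=O_p(n^{2/5})$, w.h.p.\ all $\xi_j$ lie in $[1,3]$ whenever $|u|\le n^{1/20}$. On this range $\ell'''(u)\ge c_0n^{-1/2}A_n$, where $A_n=n^{-1}\sum_jx_j^3\to\infty$ almost surely because $Ex_j^3=\infty$. As $\ell'(0)=0$, it follows that $\ell(u)-\ell(-u)\ge c_0n^{-1/2}A_nu^3/3$ for $0\le u\le n^{1/20}$. By (\ref{eq:envelope}) with $Z=0$, and since $\pi_t$ is Lipschitz,
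\[
J_t(u)=\pi_t(\heta)\int_0^{n^{1/20}}u\,\{e^{\ell(u)}-e^{\ell(-u)}\}\,du+O_p(n^{-1/2}).
\]
The integrand is non-negative, and on $[0,1]$ it is at least $e^{-b/2}c_0n^{-1/2}A_nu^4/3$. Hence $\sqrt n\,J_t(u)\ge A_n/C-O_p(1)$, which diverges. \qed

\end{document}
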